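# Dually flat geometry for chemical thermodynamics at arbitrary driving: A maximal convex potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a dually flat geometry for open chemical reaction systems whose divergence from the steady state never increases in time. Neither ideality, complex balance, nor weak driving is assumed. The geometry is generated by the minimal cost of preparing a state by driving and mixing, which we prove to be the largest convex subsolution of the Hamilton–Jacobi equation of the network. This potential splits the entropy production into nonnegative excess and housekeeping parts. It is continuously differentiable on compact regions, and under complex balance it recovers the potential of Ohga and Ito. We also determine exactly when it is nondegenerate. On a trapping region around a linearly stable steady state, this happens if and only if the steady state is stable under stirring. The potential then equals the large-deviation quasipotential near the steady state and is a uniform limit of smooth, strictly convex potentials with the same thermodynamic properties. Otherwise no convex strict Lyapunov function exists.

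## I. INTRODUCTION

The Gibbs free energy of a closed reaction system is convex in the amounts of substances, and it decreases in time. Ohga and Ito [1] used the convexity to construct dual affine coordinates and a divergence for chemical thermodynamics, including non-ideal and open systems. A closely related Hessian geometry was developed in Ref. [2].

For open systems, Ref. [1] proposed the divergence from the steady state as an effective potential, and as the analog of the Hatano–Sasa excess entropy production [3]. Its monotonic decrease was proved under complex balance, extending the classical result for ideal solutions [4], and the general case was left open. Recent work reaches pseudo-detailed balanced networks, again with the free energy plus a linear term [5]. Beyond such classes, a potential of this form can increase even at arbitrarily weak driving.

Two other approaches allow general driving. The large-deviation quasipotential decreases in time and gives a Hatano–Sasa decomposition [6–8]. However, it need not be convex or differentiable [9], so it does not in general define dual affine coordinates. Geometries on the space of flows and forces give nonnegative decompositions for general kinetics [10–12], but their excess parts are not in general time derivatives of a convex state function.

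In this paper, we construct a potential that is both convex and monotonic for every open system with a positive steady state. The idea is to allow mixing, in addition to driving, when a state is prepared. We obtain four results.

(i) The potential is the largest convex subsolution of the Hamilton–Jacobi equation. It gives nonnegative excess and housekeeping entropy production rates. On compact regions it is continuously differentiable, so the dual coordinates are well defined.

(ii) It recovers the potential of Ref. [1] under complex balance.

(iii) It vanishes exactly on the states that reaction and mixing can sustain indefinitely.

(iv) Stability under stirring is necessary and sufficient for a smooth, nondegenerate geometry with a decreasing divergence. This replaces the sufficient condition of Ref. [1] by an exact criterion.

Section II fixes the setting. Section III constructs the geometry, Sec. IV characterizes its nondegeneracy, and Sec. V compares it with earlier work. The longer proofs are in the appendices.

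## II. OPEN CHEMICAL REACTION SYSTEMS

### A. System and coordinates

We consider a uniform system at fixed temperature and pressure whose open species have fixed chemical potentials. We set $RT=1$. The amounts of the closed species are $n$, and their chemical potentials are $\mu(n)$.

The reactions are labeled $\rho=\pm1,\dots,\pm M$, where $-\rho$ is the reverse of $\rho$. Reaction $\rho$ changes $n$ by $S^\rho=-S^{-\rho}$. The rates $K_\rho(n)$ are arbitrary positive smooth functions on the positive orthant. They are related to the affinities by local detailed balance, $F^\rho=\ln(K_\rho/K_{-\rho})$.

Fix a positive steady state $n^{\rm st}$, and let the $d$ columns of $A$ be a basis of the span of the $S^\rho$. As in Ref. [1], the extents of reaction $\eta\in\mathbb R^d$ are defined by $n=n^{\rm st}+A\eta$. The positive stoichiometric compatibility class is then an open convex set $\mathcal M\subseteq\mathbb R^d$, with the steady state at the origin. Writing $S^\rho=As^\rho$, the rate equation and the entropy production rate are

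$$
\dot\eta=f(\eta)=\sum_\rho K_\rho s^\rho,\qquad \sigma=\sum_\rho K_\rho F^\rho .
\tag{1}
$$

The vectors $s^\rho$ span $\mathbb R^d$, and $f(0)=0$. We write $P_t$ for the flow of Eq. (1).

The effective potential of Ref. [1] is the convex function

$$
\tilde\varphi=[\mu(n)-\mu(n^{\rm st})]\cdot n,\qquad \nabla\tilde\varphi\cdot s^\rho=F^\rho(0)-F^\rho(\eta).
\tag{2}
$$

### B. Regions

We work on an open convex set $\Omega$ with $0\in\Omega\subseteq\mathcal M$, which may be the whole class. We call $\Omega$ a *compact region* if its closure $\bar\Omega$ is a compact subset of $\mathcal M$. We call it a *trapping region* if, in addition, $P_t(\bar\Omega)\subseteq\bar\Omega$ for all $t\ge0$.

Trapping regions are always available for mass-action kinetics. A recent preprint [13] proves that every positive class of a weakly reversible mass-action system contains a compact, convex, forward-invariant set that each trajectory enters in finite time. Choosing $n^{\rm st}$ as the reference point of that construction puts it in the interior of the set. We use Ref. [13] only here and in one special case in Sec. III C.

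### C. Admissible potentials

The Hamiltonian and Lagrangian of the network are [7,8]

$$
H(\eta,\theta)=\sum_\rho K_\rho(\eta)\big(e^{\theta\cdot s^\rho}-1\big),\qquad
L(\eta,v)=\max_\theta\,[\theta\cdot v-H(\eta,\theta)].
\tag{3}
$$

The function $H$ is strictly convex and superlinear in $\theta$, with $H(\eta,0)=0$ and $\partial_\theta H(\eta,0)=f(\eta)$. Hence $L$ is continuous and nonnegative, and it vanishes only at $v=f(\eta)$.

A potential with gradient $\theta$ splits $\sigma$ into an excess part $\sigma_{\rm ex}=-\theta\cdot f$ and a housekeeping part $\sigma_{\rm hk}=\sigma-\sigma_{\rm ex}$. Let $E(z)=e^z-1-z\geq0$. Expanding the right-hand sides and using $K_\rho e^{-F^\rho}=K_{-\rho}$ gives

$$
\sigma_{\rm ex}=\sum_\rho K_\rho E(\theta\cdot s^\rho)-H,\qquad
\sigma_{\rm hk}=\sum_\rho K_\rho E(-F^\rho-\theta\cdot s^\rho)-H .
\tag{4}
$$

The case $H=0$ is the macroscopic Hatano–Sasa decomposition of Ge and Qian [7]. Equation (4) shows that $H\le0$ already makes both parts nonnegative, with $\sigma_{\rm ex}>0$ unless $\theta=0$.

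We therefore call a function $\varphi$ on $\Omega$ *admissible* if it is convex, $\varphi(0)=0$, and

$$
H(\eta,\theta)\le0\quad\text{for every }\eta\in\Omega\text{ and every subgradient }\theta\in\partial\varphi(\eta).
\tag{5}
$$

At a steady state, Eq. (5) forces $\theta=0$. An admissible function is thus nonnegative and vanishes at every steady state in $\Omega$.

For convex $\varphi$, Eq. (5) is equivalent to

$$
\varphi(\gamma(\tau))-\varphi(\gamma(0))\le\int_0^\tau L(\gamma,\dot\gamma)\,dt
\tag{6}
$$

for every $C^1$ path $\gamma$ in $\Omega$. Indeed, $\varphi\circ\gamma$ is Lipschitz, and its right derivative is $\theta\cdot\dot\gamma$ for some subgradient $\theta$. Since $\theta\cdot\dot\gamma\le L+H$, Eq. (5) implies Eq. (6). Conversely, applying Eq. (6) to short straight paths gives $\theta\cdot v\le L(\eta,v)$ for all $v$ and all $\theta\in\partial\varphi(\eta)$. This is Eq. (5).

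## III. DUALLY FLAT GEOMETRY AT ARBITRARY DRIVING

### A. Construction

A *preparation* is built by finitely many uses of three rules.

1. *Start.* The steady state is prepared at zero cost.
2. *Drive.* If $\gamma(0)$ is prepared at cost $c$ and $\gamma$ is a $C^1$ path in $\Omega$, then $\gamma(\tau)$ is prepared at cost $c+\int_0^\tau L(\gamma,\dot\gamma)\,dt$.
3. *Mix.* If $\eta$ and $\eta'$ are prepared at costs $c$ and $c'$, and $0\le\lambda\le1$, then $\lambda\eta+(1-\lambda)\eta'$ is prepared at cost $\lambda c+(1-\lambda)c'$.

The third rule describes pouring two samples together, with costs counted per unit size. We define

$$
\Phi(\eta)=\inf\{\,c:\ \eta\text{ can be prepared at cost }c\,\}.
\tag{7}
$$

Without the third rule, the same infimum is the Freidlin–Wentzell quasipotential $U$ for paths confined to $\Omega$ [6].

**Result 1.** *For any kinetics and any $\Omega$, the following hold.*

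*(a) $\Phi$ is admissible, and $\Phi\ge\varphi$ for every admissible $\varphi$.*

*(b) Along every trajectory in $\Omega$, the right derivative of $\Phi$ satisfies $0\le-\dot\Phi\le\sigma$.*

*(c) $\Phi\le U$, with equality on all of $\Omega$ if and only if $U$ is convex.*

*(d) On a compact region, $\Phi$ is Lipschitz and continuously differentiable. It satisfies $H(\eta,\nabla\Phi)=0$ at every state that is uniquely determined by its value of $\nabla\Phi$.*

To prove (a), note that a straight path from the origin makes $\Phi$ finite, and that $\Phi(0)=0$. The mixing rule makes $\Phi$ convex, and the driving rule gives Eq. (6). Hence $\Phi$ is admissible.

Now let $\varphi$ be admissible. The statement "$\varphi(\eta)\le c$ whenever $\eta$ is prepared at cost $c$" holds at the start. Driving preserves it by Eq. (6), and mixing preserves it by convexity. Hence $\varphi\le\Phi$.

Part (b) follows from Eq. (4), because the right derivative equals $\theta\cdot f$ for some subgradient $\theta$. In part (c), $\Phi\le U$ holds by definition. The function $U$ obeys Eq. (6), so if it is convex it is admissible and $U\le\Phi$. Part (d) is proved in Appendix A.

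### B. Coordinates and the divergence

On a compact region, $\Phi$ extends continuously to $\bar\Omega$, and Result 1 gives the quadruplet

$$
\eta,\qquad \Phi(\eta),\qquad \theta=\nabla\Phi(\eta),\qquad
\Psi(\theta)=\max_{\eta\in\bar\Omega}\,[\theta\cdot\eta-\Phi(\eta)].
\tag{8}
$$

Its Bregman divergence is $D(\eta\|\eta')=\Phi(\eta)+\Psi(\theta')-\theta'\cdot\eta$. Since $\theta=0$ at the steady state, $D(\eta\|0)=\Phi(\eta)$. Therefore

$$
\sigma=-\frac{d}{dt}D(\eta\|0)+\sigma_{\rm hk},\qquad
-\frac{d}{dt}D(\eta\|0)\ge0,\qquad \sigma_{\rm hk}\ge0 .
\tag{9}
$$

This is the decomposition proposed in Ref. [1], now with both signs guaranteed.

The potential can have flat pieces, on which several states share the same $\theta$. They resemble the tie lines of phase coexistence. Section IV determines when they can be removed by an arbitrarily small change of the potential.

*Example system 1.*—Take the Schlögl model $0\rightleftarrows{\rm X}$, $2{\rm X}\rightleftarrows3{\rm X}$ on the whole class $x>0$. Let the total production and removal rates be

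$$
w_+=\tfrac{11}{2}(1+x^2),\qquad w_-=10x+x^3 .
$$

The only steady state is $x=1$. Here $H=(e^\theta-1)(w_+-w_-e^{-\theta})$, so $H\le0$ exactly when $\theta$ lies between $0$ and $g=\ln(w_-/w_+)$.

The derivative $g'$ has the sign of $(x^2-2)(x^2-5)$, so the quasipotential $U=\int_1^x g$ is not convex. An admissible slope must be nondecreasing, and the largest admissible potential therefore has

$$
\Phi'(x)=\begin{cases}\ln(5\sqrt5/11), & \sqrt5/2\le x\le\sqrt5,\\ g(x), &\text{otherwise.}\end{cases}
\tag{10}
$$

Thus $\Phi$ need not be twice differentiable. It also differs from the convex envelope of $U$. The equal-area slope of that envelope exceeds $g(\sqrt5)$, which violates Eq. (5) at $x=\sqrt5$.

### C. Reduction under complex balance

Reference [1] assumes that reactions with the same reactants have proportional rates, and that the steady state is complex balanced. Equation (2) and local detailed balance give

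$$
H(\eta,\nabla\tilde\varphi)=\sum_\rho\frac{K_\rho(\eta)}{K_\rho(0)}\,[K_{-\rho}(0)-K_\rho(0)].
\tag{11}
$$

Group the terms by their reactants. The prefactor is common within each group, and the brackets in a group sum to zero by complex balance. So Eq. (11) vanishes, as computed in Appendix D of Ref. [1], and $\tilde\varphi$ is admissible.

**Result 2.** *Under these assumptions, suppose that $\nabla\tilde\varphi$ vanishes only at the steady state. Then $\Phi=U=\tilde\varphi$ on every sublevel set of $\tilde\varphi$ that is a compact subset of $\Omega$. For an ideal solution with mass-action kinetics and $\Omega=\mathcal M$, the equality holds on the whole class.*

The inequalities $\tilde\varphi\le\Phi\le U$ follow from Result 1. The remaining inequality $U\le\tilde\varphi$ is proved in Appendix B. The last sentence of Result 2 uses Ref. [13].

## IV. NONDEGENERACY AND THE CLOSED COUNTERPART

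### A. Stability under stirring

Throughout this section, $\Omega$ is a trapping region. Take finitely many samples in arbitrary states of $\bar\Omega$. Let them react freely, and pour them together at arbitrary times and in arbitrary proportions. Let $R_t$ be the set of states that can be obtained at time $t$.

Formally, $(R_t)_{t\ge0}$ is the smallest family of convex sets with

$$
R_0=\bar\Omega,\qquad P_\tau(R_t)\subseteq R_{t+\tau}.
\tag{12}
$$

We call the steady state *stable under stirring* if $\sup_{\eta\in R_t}|\eta|\to0$ as $t\to\infty$. This property involves only the rate equation.

**Result 3.** *There is a constant $a>0$ such that $\Phi\le1/(at)$ on $R_t$. Moreover,*

$$
\{\eta\in\bar\Omega:\Phi(\eta)=0\}=\bigcap_{t\ge0}\overline{R_t}.
\tag{13}
$$

The proof is in Appendix C. By maximality of $\Phi$, the states that stirring can sustain are exactly those at which all admissible potentials vanish.

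### B. A necessary and sufficient condition

Suppose now that the steady state is linearly stable, so that all eigenvalues of the Jacobian $J=Df(0)$ have negative real parts. The covariance $\Sigma$ of the Gaussian fluctuations is the positive-definite solution of

$$
J\Sigma+\Sigma J^{\mathsf T}+B=0,\qquad B=\sum_\rho K_\rho(0)\,s^\rho (s^\rho)^{\mathsf T}.
\tag{14}
$$

**Result 4.** *For a linearly stable steady state in a trapping region, the following are equivalent.*

*(A) The steady state is stable under stirring.*

*(B) $\Phi>0$ on $\bar\Omega\setminus\{0\}$.*

*(C) Some convex function $V$, continuously differentiable near $\bar\Omega$, satisfies $\nabla V\cdot f<0$ on $\bar\Omega\setminus\{0\}$.*

*(D) $\Phi$ is a uniform limit on $\bar\Omega$ of admissible potentials that are smooth near $\bar\Omega$ and have positive-definite Hessians.*

*(E) Near the steady state, $\Phi$ is smooth and equals the quasipotential $U$, and $\nabla^2\Phi(0)=\Sigma^{-1}$.*

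The proof is in Appendix D. The result leaves two alternatives.

If stirring cannot prevent relaxation, each potential in (D) gives a dually flat geometry in the strict sense. The map $\eta\mapsto\theta$ is a diffeomorphism onto its image, the metric is positive definite, and Eq. (9) holds. The divergence decreases strictly away from the steady state. In the language of Ref. [1], the potential is the free energy of a closed counterpart whose second law is obeyed by every trajectory of the open system in $\bar\Omega$. By (E), the metric of $\Phi$ at the steady state is the inverse covariance, as it is at equilibrium.

If stirring can prevent relaxation, $\Phi$ vanishes on a segment starting at the steady state. By (C), no differentiable convex function decreases strictly away from the steady state, whether or not it is admissible. No choice of free energy then gives such a closed counterpart.

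*Example system 2.*—Consider the catalytic system

$$
0\rightleftarrows{\rm X},\qquad 0\rightleftarrows{\rm Y},\qquad {\rm X}\rightleftarrows{\rm X}+{\rm Y}.
$$

Let the (forward, backward) mass-action constants be $(\epsilon,\epsilon)$, $(1,1+j)$ and $(1+j,1)$, with $\epsilon,j>0$. The cycle affinity is $2\ln(1+j)$. With $\xi=x-1$ and $\zeta=y-1$,

$$
\dot\xi=-\epsilon\xi,\qquad \dot\zeta=j\xi-(1+j+x)\zeta .
\tag{15}
$$

To second order, the potential (2) changes at the rate $-\epsilon\xi^2+j\xi\zeta-(2+j)\zeta^2$. This takes positive values if $j^2>4\epsilon(2+j)$. The potential of Ref. [1] can therefore increase at any nonzero driving.

In contrast, $V=j^2\xi^2/\epsilon+\zeta^2$ satisfies $\dot V\le-j^2\xi^2-\zeta^2$. Every rectangle $[x_1,x_2]\times[y_1,y_2]$ with $0<x_1<1<x_2$, $0<y_1\le1/(1+j)$ and $y_2\ge1+j$ is trapping. Hence (A)–(E) hold on all these rectangles, for every $\epsilon$ and $j$.

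This example also shows that the geometry must depend on the kinetics. Changing $\epsilon$ alters neither the free energy, the affinities, nor the steady state. Suppose that one potential, minimal at the steady state with Hessian $C$, were nonincreasing for all $\epsilon$. The limit $\epsilon\to\infty$ forces $C_{12}=0$, and the limit $\epsilon\to0$ then forces $C_{22}=0$. Its metric would be degenerate.

*Example system 3.*—Global stability does not imply (A). Take the reversible Brusselator

$$
0\rightleftarrows{\rm X},\qquad {\rm X}\rightleftarrows{\rm Y},\qquad 2{\rm X}+{\rm Y}\rightleftarrows3{\rm X},
$$

with constants $(9,1)$, $(83,1)$ and $(1,1)$. Its rate equation is

$$
\dot y=83x+x^3-(1+x^2)y,\qquad \dot x=9-x-\dot y .
\tag{16}
$$

The steady state $(9,18)$ is linearly stable and attracts every positive trajectory (Appendix E).

At $(1,34)$, however, the velocity is $(-8,16)=(1,34)-(9,18)$. In our coordinates, $f(\eta)=\eta$ there. For any subgradient $\theta$ at this point, convexity and Eq. (4) give

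$$
\Phi(\eta)\le\theta\cdot\eta=\theta\cdot f\le0 .
$$

Thus (A)–(E) fail on every trapping region containing this point.

## V. DISCUSSION

### A. Summary of the results

The preparation cost (7) generates a dually flat geometry whose divergence gives a nonnegative Hatano–Sasa decomposition at any driving. It is the largest admissible potential, and it contains the potential of Ref. [1] as the complex-balanced case. Stability under stirring decides whether it is nondegenerate. When it is, the potential is a convex continuation of the local quasipotential to the whole trapping region.

### B. Comparison with other frameworks

The choice of coordinates and the notion of a closed counterpart are due to Ohga and Ito [1]. The Hamilton–Jacobi approach to the decomposition is due to Ge and Qian [7], and the agreement between the quasipotential and the free energy under complex balance is known for ideal solutions [14]. Local smoothness of the quasipotential is classical [15]. To our knowledge, the maximal convex potential and Results 1, 3 and 4 have not appeared before.

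Several tools come from other fields. Reaction combined with mixing is the subject of attainable-region theory [16]. Equations with a convexity constraint, and their representation by splitting, occur in the theory of convex envelopes and in games with incomplete information [17,18]. Appendix A adapts Perron's method [19]. Jongeneel and Schwan [20] derived necessary conditions for convex Lyapunov functions, including the radial obstruction used in Example system 3. On trapping regions, the equivalence of (A) and (C) gives a condition that is also sufficient.

### C. Conclusion and outlook

Complex balance is not needed for an information geometry in which the divergence obeys a second law. The geometry must, however, use kinetic information, and $\Phi$ generally has no closed form.

Parts (a)–(c) of Result 1 hold on the whole class. Differentiability is proved only on compact regions, and the nondegeneracy criterion only on trapping regions. The potential can depend on the region, and it can only decrease when the region is enlarged. Its behavior near vanishing amounts and at infinity remains to be determined.

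## APPENDIX A: DIFFERENTIABILITY OF THE POTENTIAL

Let $\Omega$ be a compact region. If $H(\eta,\theta)\le0$, then $K_\rho e^{\theta\cdot s^\rho}\le\sum_{\rho'}K_{\rho'}$ for every $\rho$. The rates are bounded above and away from zero on $\bar\Omega$, and the $s^\rho$ span and occur in opposite pairs. Hence $|\theta|\le\Theta$ for some constant $\Theta$. So $\Phi$ is Lipschitz and extends to $\bar\Omega$.

Take $\eta_0\in\Omega$ and $\theta\in\partial\Phi(\eta_0)$. Let $\ell$ be the supporting affine function of slope $\theta$, and let $Z=\{\zeta\in\bar\Omega:\Phi(\zeta)=\ell(\zeta)\}$. This set is compact and convex. Since it contains the interior point $\eta_0$, the set $Z\cap\Omega$ is dense in $Z$. Admissibility and continuity give $H(\cdot,\theta)\le0$ on $Z$. We claim that

$$
\max_{\zeta\in Z}H(\zeta,\theta)=0 .
\tag{A1}
$$

Suppose not. By compactness, there is $\epsilon>0$ such that $H(\cdot,\theta)<0$ on $\{\Phi\le\ell+\epsilon\}$. This set excludes the origin, because $H(0,\theta)\ge0$.

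The function $\max(\Phi,\ell+\epsilon)$ is therefore convex and vanishes at the origin. Its subgradients are convex combinations of those of $\Phi$ and, on the above set only, of $\theta$. Since $H$ is convex in $\theta$, this function is admissible. It exceeds $\Phi$ at $\eta_0$, contradicting maximality. This proves Eq. (A1).

Now suppose that $\theta_1\ne\theta_2$ are both subgradients at $\eta_0$, with supporting functions $\ell_1$ and $\ell_2$. Put $\theta=(\theta_1+\theta_2)/2$ and $\ell=(\ell_1+\ell_2)/2$. Since $\ell_i\le\Phi$, both $\ell_i$ equal $\Phi$ on $Z$. Hence $H(\cdot,\theta_i)\le0$ on $Z$ for $i=1,2$. Strict convexity gives $H(\cdot,\theta)<0$ on $Z$, contradicting Eq. (A1).

The subgradient is thus unique everywhere, and a differentiable convex function is $C^1$. Finally, if no other state has the gradient $\nabla\Phi(\eta_0)$, then $Z=\{\eta_0\}$. Equation (A1) then gives $H(\eta_0,\nabla\Phi(\eta_0))=0$.

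## APPENDIX B: COMPARISON WITH SMOOTH SOLUTIONS

Let $u$ be smooth on an open subset of $\Omega$ containing the origin. Suppose that $u(0)=0$, that $H(\eta,\nabla u)=0$, and that $\nabla u\ne0$ away from the origin. Consider the adjoint dynamics

$$
\dot\gamma=-\partial_\theta H(\gamma,\nabla u(\gamma)),\qquad \gamma(0)=\eta .
\tag{B1}
$$

We show that $U(\eta)\le u(\eta)$ whenever this trajectory stays in a compact subset of the domain of $u$.

Because $H=0$, along the trajectory we have

$$
\frac{du}{dt}=-\nabla u\cdot\partial_\theta H=-L(\gamma,-\dot\gamma).
$$

Strict convexity of $H$ makes this negative away from the origin. LaSalle's principle then gives $\gamma(t)\to0$. Traversing the trajectory backward yields

$$
U(\eta)\le U(\gamma(t))+u(\eta)-u(\gamma(t)).
$$

A straight path at unit speed shows that $U(\gamma(t))\to0$. Hence $U(\eta)\le u(\eta)$.

Since $u$ decreases under Eq. (B1), the hypothesis holds on every compact sublevel set. Taking $u=\tilde\varphi$ proves the first part of Result 2.

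For an ideal mass-action system, $\nabla\tilde\varphi\cdot s^\rho=\sum_iS_i^\rho\ln(n_i/n_i^{\rm st})$. The rate $K_\rho e^{\nabla\tilde\varphi\cdot s^\rho}$ is then a constant times the mass-action monomial of reaction $-\rho$. Equation (B1) is therefore another reversible mass-action system. By Ref. [13], each of its trajectories stays in a compact subset of $\mathcal M$. This proves the second part.

## APPENDIX C: THE ZERO SET OF THE POTENTIAL

Let $\Omega$ be a trapping region, and let $r=\max_{\bar\Omega}|\eta|$. The interior $\Omega$ is also forward invariant, because $P_t$ is an open map.

*Upper bound.* For $|\theta|\le\Theta$, there is $c_0>0$ with $\sum_\rho K_\rho E(\theta\cdot s^\rho)\ge c_0|\theta|^2$ on $\bar\Omega$. Convexity and $\Phi(0)=0$ give

$$
\Phi(\eta)\le\nabla\Phi\cdot\eta\le r|\nabla\Phi| .
\tag{C1}
$$

Equation (4) therefore implies $\dot\Phi\le-a\Phi^2$, with $a=c_0/r^2$. Integrating, and extending to the boundary by continuity, we obtain

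$$
\Phi(P_\tau\eta)\le\frac{\Phi(\eta)}{1+a\tau\Phi(\eta)}\qquad(\eta\in\bar\Omega).
$$

The convex sets $\{\Phi\le1/(at)\}$, read as $\bar\Omega$ at $t=0$, thus satisfy Eq. (12). By minimality they contain $R_t$. This proves the bound in Result 3 and the inclusion $\supseteq$ in Eq. (13).

*Lower bound.* Let $\Lambda$ be a Lipschitz constant of $f$ on $\bar\Omega$. Choose $\kappa$ so that

$$
H(\eta,\theta)\le\theta\cdot f(\eta)+\kappa|\theta|^2\qquad(\eta\in\bar\Omega,\ |\theta|\le1).
\tag{C2}
$$

In the definition of $L$, take $\theta$ of length $\delta\in(0,1]$ along $v-f$. This gives $|v-f|\le L/\delta+\kappa\delta$.

We claim that, if $\eta$ is prepared at cost $c$, then for all $t\ge0$,

$$
\operatorname{dist}(\eta,R_t)\le e^{\Lambda t}\,(c/\delta+\kappa\delta t).
\tag{C3}
$$

We use induction on the preparation. The claim holds at the start because $0\in R_t$. Mixing preserves it because the distance to a convex set is convex.

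Consider a driving step $\gamma:[0,\tau]\to\Omega$ of cost $c'$, where $\gamma(0)$ was prepared at cost $c$. Put $s=\min(t,\tau)$. For any $\zeta\in\bar\Omega$, Grönwall's inequality gives

$$
|\gamma(\tau)-P_s\zeta|\le e^{\Lambda s}\big(|\gamma(\tau-s)-\zeta|+c'/\delta+\kappa\delta s\big).
$$

If $t\le\tau$, choose $\zeta=\gamma(\tau-t)\in R_0$. If $t>\tau$, take the infimum over $\zeta\in R_{t-\tau}$ and apply the induction hypothesis to $\gamma(0)$. In both cases $P_s\zeta\in R_t$, and Eq. (C3) follows with cost $c+c'$.

Taking the infimum over preparations replaces $c$ by $\Phi(\eta)$ in Eq. (C3). The inequality extends to $\bar\Omega$ by continuity. If $\Phi(\eta)=0$, letting $\delta\to0$ gives $\eta\in\overline{R_t}$ for every $t$. This completes the proof of Eq. (13).

## APPENDIX D: PROOF OF THE NONDEGENERACY CRITERION

We repeatedly use two consequences of convexity. If $H(\eta,\theta)\le0$, then $H(\eta,\lambda\theta)\le\lambda H(\eta,\theta)\le0$ for $0\le\lambda\le1$. Also, Eq. (5) is preserved by taking the maximum of two convex functions.

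### 1. The short implications

*(A) ⇔ (B).* Under (A), the right-hand side of Eq. (13) is $\{0\}$, which gives (B). Under (B), the compact sets $\{\Phi\le1/(at)\}\supseteq R_t$ shrink to $\{0\}$, which gives (A).

*(D) ⇒ (C).* A potential in (D) has nonzero gradient away from the origin, and it satisfies $H\le0$ on $\bar\Omega$ by continuity. Equation (4) gives (C).

*(C) ⇒ (B).* Since $\bar\Omega$ is forward invariant, $V$ attains its minimum on $\bar\Omega$ only at the origin. Normalize $V(0)=0$ and fix $\beta>0$. On the compact set $\{V\ge\beta\}$, the function $\nabla V\cdot f$ is bounded above by a negative constant. By Eq. (C2), $H(\eta,\delta\nabla V)\le0$ on this set for small $\delta>0$. Hence $\delta\max(V-\beta,0)$ is admissible, and $\Phi>0$ wherever $V>\beta$. Since $\beta$ is arbitrary, (B) follows.

*(E) ⇒ (B).* A convex function with a strict local minimum has no other minimum.

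### 2. (B) ⇒ (D)

Fix $0<\epsilon<1$. Linear stability provides a positive-definite quadratic form $Q$ with $\nabla Q\cdot f\le-|\eta|^2$ on an open ball $N\subset\Omega$ around the origin. By Eq. (C2),

$$
H(\eta,\delta\nabla Q)\le0\quad\text{on }N\text{ for all small }\delta>0.
\tag{D1}
$$

By (B), we can choose $0<\beta<\epsilon$ with $\Phi>5\beta$ on $\bar\Omega\setminus N$.

The set of pairs $(\zeta,\theta)$ with $\zeta\in\bar\Omega$, $H(\zeta,\theta)\le0$ and $|\theta|\ge\beta/r$ is compact. By strict convexity, there is $c_1>0$ such that $H(\zeta,(1-\epsilon)\theta)\le-2c_1$ on this set. By Eq. (C1), the set contains $(\zeta,\nabla\Phi(\zeta))$ whenever $\zeta\in\Omega$ and $\Phi(\zeta)\ge\beta$.

Let $\chi$ be a smooth probability density with compact support in $\Omega$. For $0<\lambda<1$, define

$$
\Phi_\lambda(\eta)=\int\Phi\big((1-\lambda)\eta+\lambda y\big)\,\chi(y)\,dy .
$$

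This function is convex and smooth on a neighborhood of $\bar\Omega$.

For small $\lambda$, every value of $\Phi$ in the integrand is within $\beta$ of $\Phi(\eta)$. If $\Phi_\lambda(\eta)\ge3\beta$, all these values are at least $\beta$. Jensen's inequality and the uniform continuity of $H$ on compact sets then give, for small $\lambda$,

$$
H\big(\eta,(1-\epsilon)\nabla\Phi_\lambda\big)\le-c_1\qquad\text{wherever }\Phi_\lambda\ge3\beta\text{ in }\bar\Omega.
\tag{D2}
$$

Let $h$ be a smooth convex function that vanishes on $(-\infty,3\beta]$ and has slope one on $[4\beta,\infty)$. Put $W=(1-\epsilon)h(\Phi_\lambda)$. Equation (D2) gives $H(\eta,\nabla W)\le-c_1h'(\Phi_\lambda)$. This is nonpositive on $\bar\Omega$, and it is at most $-c_1$ outside $N$.

Finally, define $V=(1-\epsilon)W+\epsilon\delta Q$. Convexity of $H$ gives

$$
H(\eta,\nabla V)\le(1-\epsilon)H(\eta,\nabla W)+\epsilon H(\eta,\delta\nabla Q).
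$$

On $N$, both terms are nonpositive by Eq. (D1). Outside $N$, the first is at most $-(1-\epsilon)c_1$ and the second is $O(\delta)$. Also $V(0)=0$, because $\Phi_\lambda(0)\le\beta$.

For small $\delta\le1$, the function $V$ is therefore admissible and smooth, with $\nabla^2V\ge\epsilon\delta\nabla^2Q>0$. It satisfies

$$
|V-\Phi|\le5\beta+2\epsilon\max\Phi+\epsilon\max Q=O(\epsilon),
$$

which proves (D).

### 3. (B) ⇒ (E)

We first recall the local solution of $H=0$. The Hamiltonian flow $\dot\eta=\partial_\theta H$, $\dot\theta=-\partial_\eta H$ has the linearization

$$
\dot\eta=J\eta+B\theta,\qquad\dot\theta=-J^{\mathsf T}\theta
$$

at the origin. This fixed point is hyperbolic, and Eq. (14) shows that its unstable subspace is $\eta=\Sigma\theta$.

The local unstable manifold is smooth and lies in $\{H=0\}$. It is Lagrangian, because the flow preserves the symplectic form while contracting its tangent vectors backward in time. It is therefore a graph $\theta=\nabla u(\eta)$, with

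$$
H(\eta,\nabla u)=0,\qquad u(0)=0,\qquad\nabla u(0)=0,\qquad\nabla^2u(0)=\Sigma^{-1}.
$$

Take a small compact convex neighborhood $N=\{u\le u_1\}\subset\Omega$ of the origin on which

$$
\nabla^2u>0,\qquad \nabla u\,\nabla u^{\mathsf T}\le4u\,\nabla^2u .
\tag{D3}
$$

Such a neighborhood exists because the quadratic part of $u$ satisfies the second inequality with $2$ in place of $4$, by the Cauchy–Schwarz inequality. Appendix B gives $\Phi\le U\le u$ on $N$.

For the reverse inequality, let $m=\min_{\partial N}\Phi$, which is positive by (B). For $0<\beta<u_1$, define

$$
k(z)=\begin{cases}z,& z\le\beta,\\ \big(4\beta^{1/4}z^{3/4}-\beta\big)/3,& z\ge\beta.\end{cases}
$$

This function is $C^1$ with $0<k'\le1$, so $H(\eta,\nabla k(u))\le0$ on $N$. Where $u>\beta$, the Hessian of $k(u)$ is

$$
k'(u)\Big[\nabla^2u-\frac{\nabla u\,\nabla u^{\mathsf T}}{4u}\Big],
$$

which is nonnegative by Eq. (D3). Hence $k(u)$ is convex on $N$.

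Choose $\beta$ so small that $k(u_1)<m/2$, and set

$$
\varphi=\begin{cases}\max\{k(u),\,\Phi-m/2\}&\text{on }N,\\ \Phi-m/2&\text{on }\Omega\setminus N.\end{cases}
$$

Near $\partial N$, both expressions equal $\Phi-m/2$. Thus $\varphi$ is locally convex, and hence convex. It vanishes at the origin and satisfies Eq. (5).

Maximality gives $\Phi\ge\varphi\ge u$ on $\{u\le\beta\}$. On this neighborhood $\Phi=U=u$, which proves (E).

## APPENDIX E: GLOBAL STABILITY OF EXAMPLE SYSTEM 3

For $0<\delta\le1/10$ and $Y\ge50$, consider the polygon

$$
x\ge\delta,\qquad \delta\le y\le Y,\qquad x+y\le Y+9 .
$$

We check that it is forward invariant.

- On $x=\delta$, we have $\dot x\ge9-84\delta-\delta^3>0$.
- On $y=\delta$, we have $\dot y=(83x-\delta)+x^2(x-\delta)>0$.
- On $y=Y$, we have $x\le9$, so $\dot y/(1+x^2)=x+82x/(1+x^2)-Y\le0$.
- On $x+y=Y+9$, we have $x\ge9$, so $\dot x+\dot y=9-x\le0$.

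These polygons exhaust the positive quadrant, and each contains $(9,18)$ and $(1,34)$ in its interior.

With $z=x+y$, Eq. (16) becomes

$$
\dot x=(1+x^2)[z-q(x)],\qquad\dot z=9-x,\qquad q(x)=2x+\frac{83x-9}{1+x^2}.
$$

The steady state is unique, and

$$
(1+x^2)q'(x)=2(1+x^2)+83-\frac{2x(83x-9)}{1+x^2}\ge2x^2-81 .
$$

The Jacobian at $x=9$ has determinant $82$ and trace at most $-81$, so the steady state is linearly stable.

Multiply the vector field by $w=e^{-36z}/(1+x^2)$. The divergence of the product is

$$
-w\big[(1+x^2)q'(x)+36(9-x)\big]\le-w\big[2(x-9)^2+81\big]<0 .
$$

Dulac's criterion excludes periodic orbits. By the Poincaré–Bendixson theorem, every positive trajectory converges to the steady state.
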